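# Boundary functions of quantum billiards with rough boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum of the squared normal derivatives of the Dirichlet eigenfunctions at one boundary point of an arbitrary bounded open set in $\mathbb R^d$. If balls touch the point from both sides, the sum obeys a Weyl law with a remainder of optimal order. If the boundary also has a second order expansion at the point, the next term is an explicit multiple of the mean curvature. The two-term law holds after averaging over any growing spectral window, with no further assumption on the boundary or the dynamics. It holds without averaging if almost no billiard ray from the point returns or meets a singularity. This covers every boundary point of the stadium. A half-ellipse shows that a condition on periodic orbits alone is not sufficient.

## 1 Introduction

A quantum billiard in a bounded open set $\Omega\subset\mathbb R^d$, $d\ge2$, is described by the Dirichlet problem
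$$\Delta\psi_n+k_n^2\psi_n=0,\qquad \psi_n\in H^1_0(\Omega),$$
with real orthonormal eigenfunctions $\psi_n$. Their normal derivatives $u_n$ are called boundary functions. Their mean size at a point $x_0\in\partial\Omega$ is measured by
$$N(k,x_0)=\sum_{k_n\le k}\frac{u_n(x_0)^2}{k_n^2},\qquad \widetilde N(k,x_0)=\sum_{k_n\le k}u_n(x_0)^2 .$$

For smooth boundaries Ozawa [1] expanded the corresponding heat sum and conjectured that $\widetilde N$ has a second term proportional to the mean curvature. Bäcker, Fürstberger, Schubert and Steiner [2] used a formal multiple reflection expansion to show that, in a smooth planar billiard, a smoothed version of $N$ equals
$$\frac{k^2}{4\pi}-\frac{\kappa(x_0)}{2\pi}\,k+O(\ln k),\tag{1}$$
where $\kappa$ is the curvature. They expected the same two terms for $N$ itself, with error $o(k)$, if the periodic orbits through $x_0$ have measure zero. They also found numerical agreement around the curvature jump of the stadium, which their derivation does not cover.

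Miyazaki [3] proved Ozawa's formula for the ball. Han, Hassell, Hezari and Zelditch [4] proved the completeness relation of [2]. The closest result to ours is due to Sogge and Zelditch [5]. For Riemannian manifolds with $C^\infty$ concave boundary they obtained the remainder $O(k^{d+1})$ for $\widetilde N$, and a two-term law at points where the billiard loops have measure zero. They left the identification of the coefficient as a conjecture. Ivrii's pointwise asymptotics [6] give sharp remainders up to a smooth boundary without concavity. All these works need a smooth boundary. For rough domains, two-term laws are known for Riesz means of the eigenvalues [7].

Here we remove both the smoothing and the smoothness from (1). Let $c_j=(4\pi)^{-j/2}/\Gamma(j/2+1)$. We prove that
$$N(k,x_0)=\tfrac2d\,c_d\,k^d+O(k^{d-1})$$
whenever $x_0$ is touched by balls from both sides (Theorem 1). The boundary may be fractal in every neighbourhood of $x_0$. If a mean curvature $H$ exists at the single point $x_0$, then
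$$N(k,x_0)=\tfrac2d\,c_d\,k^d-\tfrac12\,c_{d-1}H\,k^{d-1}+o(k^{d-1})\tag{2}$$
on average over any growing window, and without averaging at non-looping points (Theorem 2). For $d=2$ the two terms are those of (1).

Section 2 compares the resolvent with that of a half-space. It uses an explicit trial function and the classical variational identity in which the error is quadratic in the residual. Section 3 derives the theorems by Pleijel's contour method [8], applied to resolvents as in Agmon's work [9]. Section 4 contains examples and counterexamples. Three lemmas are proved in the appendices.

## 2 The resolvent at a boundary point

We call $x_0\in\partial\Omega$ a *ball point of radius $R$* if, for some unit vector $\nu$, the open ball of radius $R$ about $x_0+R\nu$ lies in $\Omega$ and the one about $x_0-R\nu$ is disjoint from $\Omega$. Choose coordinates $x=(x',x_d)$ and units with $x_0=0$, $\nu=e_d$ and $R=1$. Write $r=|x|$ and
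$$\partial\psi=\lim_{t\downarrow0}\psi(te_d)/t .$$
We put $u_n(x_0)=\partial\psi_n$; the sign convention plays no role.

Dilate $\Omega$ by $k$ and set $\epsilon=1/k$. In this section and in Appendices A and B, $\Omega$ and $\psi_n$ denote the dilated set and its normalized eigenfunctions. The eigenvalues are $\lambda_n=k_n^2/k^2$, and
$$\{x\ne0:\ x_d\ge\epsilon r^2\}\subset\Omega\subset\Omega_+:=\{x_d>-\epsilon r^2\}.\tag{3}$$
Let $\phi=x_d-\epsilon r^2$. Then $B=\{\phi>0\}$ is a ball, whose boundary we call $S$. We have
$$x\cdot\nabla\phi-\phi=-\epsilon r^2,\qquad \Delta\phi=-2d\epsilon,\tag{4}$$
and $|\nabla\phi|\le1$ in $B$, with equality on $S$. Throughout, $\epsilon$ is small, and the constants in this section depend only on $d$.

Let $L=-\Delta$ with Dirichlet conditions, and extend functions on $\Omega$ by zero. The pairing $(f,g)=\int fg$ is bilinear, $\|\cdot\|$ is the $L^2$ norm, and $\|f\|_{-j}=\|(L+1)^{-j/2}f\|$. Put
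$$K_t(x)=t^{-1}(4\pi t)^{-d/2}e^{-r^2/4t},\qquad v_0=(x_d)_+K_1,\qquad v=\sum_n e^{-\lambda_n}(\partial\psi_n)\psi_n .$$
The function $x_dK_t$ solves the heat equation, and $v_0$ is the analogue of $v$ for the half-space. Appendix A proves the following.

**Lemma 1.**

(i) The limits $\partial\psi_n$ exist and grow at most polynomially in $\lambda_n$.

(ii) For functions $f$ on $S$ and $j=1,2$, we have $\|f\,dS\|_{-j}^2\le C\int_S(\epsilon r^2)^j|f|^2\,dS$.

(iii) $\|v-v_0\|\le C\epsilon$.

The spectral measure of $v$ and its Stieltjes transform are
$$m=k^{-d-2}\sum_n u_n(x_0)^2e^{-2\lambda_n}\delta_{\lambda_n},\qquad M(z)=(v,(L-z)^{-1}v)=\int\frac{dm(\lambda)}{\lambda-z}.$$
Let $m_0$ and $M_0$ be the same objects for $v_0$ in the half-space. Since $(v_0,x_dK_{1+t})=K_{2+t}(0)$,
$$dm_0=e^{-2\lambda}\,d\bigl(a_d\lambda^{d/2+1}\bigr),\qquad a_d=\frac{2c_d}{d+2}.$$

Let $\gamma_y$ be the polygonal path from $-1$ through $1+i$ to $1+iy$. We take $z$ on $\gamma_0\setminus\{1\}$ and write $\eta=\operatorname{dist}(z,[0,\infty))\le1$.

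The half-space resolvent maps $v_0$ to $x_dg(r)$, where $g$ is the decaying regular solution of
$$g''+\frac{d+1}{r}g'+zg=-K_1 .\tag{5}$$
This is the radial Helmholtz equation in $\mathbb R^{d+2}$, so $g$ is the convolution of a Gaussian with the Hankel kernel. Hence
$$|g|+|g'|\le CG,\qquad G(r):=(1+r)^{-(d+1)/2}e^{-c\eta r},\tag{6}$$
$$g'(r)=c(z)\,r^{-(d+1)/2}e^{i\sqrt z\,r}\bigl(1+O(1/r)\bigr)\quad(r\to\infty),\tag{7}$$
where $\operatorname{Im}\sqrt z>0$ and $c(z)$ is continuous up to $z=1$. In particular $M_0=(v_0,x_dg)$ is bounded.

**Proposition 1.** With $\mathcal R_0=-2\epsilon r g'\,1_B$,
$$M-M_0=(\mathcal R_0,(L-z)^{-1}\mathcal R_0)+O\bigl(\epsilon\eta^{-1/2}+\epsilon^{10/9}\eta^{-1}+\epsilon^{14/9}\eta^{-3/2}\bigr),\tag{8}$$
$$|M-M_0|\le C\bigl(\epsilon\eta^{-1/2}+\epsilon^{10/9}\eta^{-1}+\epsilon^2\eta^{-2}\bigr).\tag{9}$$

*Proof.* For any $w\in H_0^1(\Omega)$, with residual $\mathcal R=v-(L-z)w$, the symmetry of $L$ gives
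$$M=(v,w)+(w,\mathcal R)+(\mathcal R,(L-z)^{-1}\mathcal R).\tag{10}$$

*The trial function.* Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\rho=\epsilon^{-4/9}$, $\ell=\rho^{1/2}$ and
$$w=\Phi g,\qquad \Phi=\phi_+\bigl[1-(1-\chi(r/\rho))\,\chi(\phi/\ell)\bigr].$$
Near the origin $w$ has a kink on $S$. Further out it is switched off smoothly in the layer $A=\{r>\rho,\ 0<\phi<2\ell\}$. Since $w\in H_0^1(B)$, it is admissible for every $\Omega$ satisfying (3).

In $B$ we have $\phi\ge\frac12\operatorname{dist}(\cdot,S)$. Therefore
$$|A\cap\{r\le t\}|\le C\ell t^{d-1},\qquad \operatorname{area}(S\cap\{r\le t\})\le Ct^{d-1}.\tag{11}$$
From (4) and (5) we obtain
$$\mathcal R=v-\Phi K_1+\frac{2g'}r\,(x\cdot\nabla\Phi-\Phi)+g\,\Delta\Phi,$$
$$x\cdot\nabla\Phi-\Phi=-\epsilon r^2\,1_B+O(\ell+\epsilon r^2)\,1_A,$$
$$\Delta\Phi=\chi(r/\rho)\,dS-2d\epsilon\,1_B+O(1/\ell)\,1_A .$$
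On $A$ we have $\ell/r\le1/\ell$. Thus $\mathcal R=\mathcal R_0+\mathcal R_1+\mathcal R_2+\mathcal R_3$, where
$$\mathcal R_1=v-\Phi K_1-2d\epsilon g1_B,\qquad \mathcal R_2=\chi(r/\rho)\,g\,dS,\qquad |\mathcal R_3|\le C(\ell^{-1}+\epsilon r)\,G\,1_A .$$

*The size of the residual.* Lemma 1, (6) and (11) give
$$\|\mathcal R_0\|^2\le C\epsilon^2/\eta,\qquad \|\mathcal R_1\|\le C\epsilon,$$
$$\|\mathcal R_2\|_{-1}^2\le C\epsilon\ln(2/\eta),\qquad \|\mathcal R_2\|_{-2}^2\le C\epsilon^2\rho^2=C\epsilon^{10/9},$$
$$\|\mathcal R_3\|^2\le C\bigl(\ell^{-1}\rho^{-2}+\epsilon^2\ell\ln(1/\epsilon)\bigr)\le C\epsilon^{10/9}.$$
For $\lambda\ge0$ we have
$$|\lambda-z|^{-1}\le C\bigl((\lambda+1)^{-1}+\eta^{-1}(\lambda+1)^{-2}\bigr),\qquad (\lambda+1)|\lambda-z|^{-1}\le C/\eta .$$
With $\mathcal R'=\mathcal R-\mathcal R_0$, the spectral theorem therefore gives
$$|(\mathcal R',(L-z)^{-1}\mathcal R')|\le C\bigl(\epsilon\ln(2/\eta)+\epsilon^{10/9}/\eta\bigr),$$
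$$|(\mathcal R_0,(L-z)^{-1}\mathcal R')|\le C\eta^{-1}\|\mathcal R_0\|\,\|\mathcal R'\|_{-2}\le C\epsilon^{14/9}\eta^{-3/2}.$$

*The remaining terms of (10).* We have $\|w\|\le C\eta^{-1/2}$ and $(v_0,w)=M_0+O(\epsilon)$. Hence $(v,w)-M_0$ and $(w,\mathcal R_1)$ are both $O(\epsilon\eta^{-1/2})$. Next, $(w,\mathcal R_2)=0$ because $w$ vanishes on $S$. On $A$ we have $|w|\le C\ell G$, so
$$|(w,\mathcal R_3)|\le C(\ell\rho^{-2}+\epsilon\ell^2\rho^{-1})e^{-2c\eta\rho}\le C\bigl(\ell\rho^{-3}\eta^{-1}+\epsilon\bigr)=C\bigl(\epsilon^{10/9}\eta^{-1}+\epsilon\bigr).$$
Finally, integration by parts and $|\Phi|+|x\cdot\nabla\Phi|\le Cr$ give
$$(w,\mathcal R_0)=-\epsilon\int\Phi\;x\cdot\nabla(g^2)=\epsilon\int g^2\,(d\,\Phi+x\cdot\nabla\Phi)=O(\epsilon\ln(2/\eta)).$$
This proves (8). The first term in (8) is $O(\epsilon^2\eta^{-2})$, and $\epsilon^{14/9}\eta^{-3/2}$ is the geometric mean of the last two terms in (9). So (9) follows. ∎

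## 3 Asymptotic behaviour of the boundary sums

We return to the undilated set.

**Theorem 1.** Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $x_0$ be a ball point of radius $R$. Then, for all $k\ge1/R$,
$$\bigl|\widetilde N(k,x_0)-a_dk^{d+2}\bigr|\le C_d\,R^{-1}k^{d+1},$$
where $C_d$ depends only on $d$. Consequently $N(k,x_0)=\frac2dc_dk^d+O(k^{d-1})$.

In particular, the law holds uniformly on the boundary of every $C^{1,1}$ domain.

*Proof.* We use a weighted form of Pleijel's inequality. For any finite positive measure $m$ on $[0,\infty)$ with Stieltjes transform $M$, and $0<y\le1$,
$$\Bigl|\int_{[0,1]}e^{2\lambda}dm-\frac1\pi\operatorname{Im}\int_{\gamma_y}e^{2z}M(z)\,dz\Bigr|\le Cy\bigl(|M(1+iy)|+m(\mathbb R)\bigr).\tag{12}$$

To check this, take a unit mass at $\lambda$ and write $e^{2z}=(e^{2z}-e^2)+e^2$. For the first summand, extending $\gamma_y$ to $\gamma_0$ costs $O(y)$, and the residue theorem then gives $(e^{2\lambda}-e^2)1_{\lambda\le1}$. With $s=(\lambda-1)/y$, the second summand contributes $e^2$ times
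$$\frac1\pi\operatorname{arccot}s=1_{s\le0}+\frac{s}{\pi(1+s^2)}+O\Bigl(\frac1{1+s^2}\Bigr).$$
Since $y/(\lambda-1-iy)=(s+i)/(1+s^2)$, integration against $m$ gives (12).

Apply (12) with $y=\epsilon$ to the measures $m$ and $m_0$ of Section 2. The first integrals equal $k^{-d-2}\widetilde N(k,x_0)$ and $a_d$. By Lemma 1(iii) and (9), both right-hand sides are $O(\epsilon)$. By (9) again, the contour integrals differ by at most
$$C\epsilon+C\int_\epsilon^1\bigl(\epsilon\eta^{-1/2}+\epsilon^{10/9}\eta^{-1}+\epsilon^2\eta^{-2}\bigr)\,d\eta\le C\epsilon .$$
This proves the bound for $R=1$ and $k\ge k_0(d)$. Monotonicity of $\widetilde N$ covers $1\le k\le k_0$, and scaling covers general $R$. The statement for $N$ follows from
$$N(k,x_0)=k^{-2}\widetilde N(k,x_0)+2\int_0^k t^{-3}\widetilde N(t,x_0)\,dt.\qquad∎\tag{13}$$

For the second term we need two definitions.

A ball point is a *curvature point* if there is a continuous function $Q$, positively homogeneous of degree two, such that
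$$x_d=Q(x')+o(|x'|^2)\qquad\text{as }x\to0\text{ in }\partial\Omega .$$
Let $H$ be twice the mean of $Q$ over $|x'|=1$. On a $C^2$ boundary, $H$ is the average of the principal curvatures, positive for a ball. At a curvature jump in the plane, it is the average of the two one-sided curvatures. By Alexandrov's theorem, almost every boundary point of a convex domain is a curvature point.

Let $\Sigma$ consist of $x_0$ and of all boundary points near which $\Omega$ is not one side of a $C^\infty$ hypersurface. A *ray* is a unit speed generalized billiard trajectory in $\overline\Omega\setminus\Sigma$ in the sense of Melrose and Sjöstrand [10], so grazing and gliding are allowed. Let $\mathcal B_T$ be the set of directions $\theta$, $\theta_d>0$, for which some ray leaving $x_0$ in direction $\theta$ reaches $\Sigma$ at a time in $(0,T]$. We call $x_0$ *non-looping* if every $\mathcal B_T$ has measure zero.

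**Theorem 2.** Let $x_0$ be a curvature point of a bounded open set, and put
$$E(k)=N(k,x_0)-\tfrac2d\,c_dk^d+\tfrac12\,c_{d-1}Hk^{d-1}.$$

(a) If $W=W(k)\to\infty$ and $W\le k$, then $\displaystyle\frac1W\int_k^{k+W}E(t)\,dt=o(k^{d-1})$.

(b) If $x_0$ is non-looping, then $E(k)=o(k^{d-1})$, and
$$\widetilde N(k,x_0)=a_dk^{d+2}+b\,k^{d+1}+o(k^{d+1}),\qquad b=-\frac{d-1}{2(d+1)}\,c_{d-1}H .$$

The proof uses two lemmas, established in Appendices B and C.

**Lemma 2.** At a curvature point, as $t\downarrow0$,
$$q(t):=\sum_ne^{-tk_n^2}u_n(x_0)^2=K_t(0)-\pi(d-1)H\,(4\pi t)^{-(d+1)/2}+o(t^{-(d+1)/2}).$$

**Lemma 3.** At a non-looping ball point, $(M-M_0)(1+i\tau/k)\to0$ as $k\to\infty$, for each $\tau>0$.

*Proof of Theorem 2.* By Theorem 1, the function
$$\beta(k)=k^{-d-1}\bigl(\widetilde N(k,x_0)-a_dk^{d+2}\bigr)$$
is bounded on $(0,\infty)$. Lemma 2 says that the Laplace transform of $\lambda^{(d+1)/2}\bigl(\beta(k\sqrt\lambda)-b\bigr)$ tends to zero pointwise. Hence
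$$\beta(k\sqrt\lambda)\rightharpoonup b\qquad\text{weak-}*\text{ in }L^\infty(0,\infty).\tag{14}$$
Inserting this in (13) gives
$$E(k)=k^{d-1}\bigl(\beta(k)-b+o(1)\bigr).\tag{15}$$
It remains to obtain (14) on shorter intervals.

Let $e_k(\lambda)=k\,(m-m_0)((-\infty,\lambda])$. For $\lambda\ge0$,
$$e_k(\lambda)=e^{-2\lambda}\lambda^{(d+1)/2}\beta(k\sqrt\lambda)+2\int_0^\lambda e^{-2t}t^{(d+1)/2}\beta(k\sqrt t)\,dt.\tag{16}$$
These functions are uniformly bounded. They converge weak-$*$ to the continuous function $e_\infty$ obtained by replacing $\beta$ with $b$, and the integral term converges uniformly.

Let $h_k$ be the Poisson integral of $e_k$ in the upper half-plane. Integration by parts gives $|\nabla h_k|=k|M-M_0|/\pi$. So (9) becomes
$$|\nabla h_k(1+i\eta)|\le C\bigl(\eta^{-1/2}+k^{-1/9}\eta^{-1}+k^{-1}\eta^{-2}\bigr).\tag{17}$$

Let $\delta=\delta(k)\to0$ with $k\delta\ge1$, and suppose that
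$$\delta\,|\nabla h_k(1+i\delta\tau)|\to0\qquad\text{for each }\tau>0.\tag{18}$$
If $k\delta\to\infty$, this follows from (17). If $\delta=1/k$ and $x_0$ is non-looping, it is Lemma 3.

Fix $\Lambda>1$ and $0<y<1$. Integrate $\nabla h_k$ along $\operatorname{Re}z=1$, using (18) and dominated convergence on $[\delta,\Lambda\delta]$, and (17) on $[\Lambda\delta,y]$. This gives
$$\limsup_{k\to\infty}|h_k(1+i\delta)-h_k(1+iy)|\le C(y^{1/2}+\Lambda^{-1}).$$
As $k\to\infty$ and then $y\to0$, $h_k(1+iy)$ tends to $e_\infty(1)$. Hence $h_k(1+i\delta)\to e_\infty(1)$.

Now take any weak-$*$ limit of the functions $\xi\mapsto e_k(1+\delta\xi)$. By (18), the gradient of its Poisson integral vanishes on the imaginary axis. The complex gradient is holomorphic, so it vanishes everywhere. The limit is therefore the constant $e_\infty(1)$. By (16),
$$\beta\bigl(k\sqrt{1+\delta\xi}\bigr)\rightharpoonup b\qquad\text{on bounded intervals of }\xi.\tag{19}$$

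For (a), take $\delta=W/k$. If $W/k\to0$, then (19) shows that the mean of $\beta$ over $[k,k+W]$ tends to $b$, and (15) gives the claim. The argument applies to every sequence of such pairs $(k,W)$. A general window can therefore be cut into pieces of length about $\sqrt W$.

For (b), take $\delta=1/k$. The means of $\beta$ over $[k,k+s]$ and $[k-s,k]$ then tend to $b$ for each fixed $s\in(0,1]$. Since $\widetilde N$ is nondecreasing,
$$\beta(k+s)\ge\beta(k)-Cs-C/k .$$
Thus $\limsup|\beta(k)-b|\le Cs$. Let $s\to0$ and use (15). ∎

## 4 Results for polygons, the stadium and the half-ellipse

**Polygons.** After unfolding, $x_0$ and the vertices have countably many images. Every boundary point other than a vertex is therefore non-looping, and there $N(k,x_0)=k^2/4\pi+o(k)$.

**The stadium.** Let the arcs have radius one. We use the standard defocusing argument [11]. Suppose that a thin pencil from $x_0$ meets an arc along a chord of length $D$ of the full disc, at distance $l_-\ge D/2$ beyond its last focus. This holds at the first collision with an arc, because $x_0$ lies in neither open disc.

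The mirror equation $1/l_-+1/l_+=4/D$ puts the next focus at distance $l_+\in(0,D/2]$, inside the open disc. If $D'$ is the chord at the next collision with an arc, the path between the two collisions has length at least $\max(D,D')$. So the assumption holds again.

The pencil thus never focuses on the boundary, and only countably many directions lead back to $x_0$ or to a junction of an arc and a side. Reflections cannot accumulate, since a nearly tangent ray advances monotonically along the boundary and its successive chords in an arc have equal length.

Hence (2) holds at every boundary point. At the four junctions $H=1/2$, so
$$N(k,x_0)=\frac{k^2}{4\pi}-\frac{k}{4\pi}+o(k).$$

**The half-ellipse.** The conjecture of [2], stated in terms of periodic orbits, fails for this desymmetrized smooth billiard. The mechanism is the focal point effect known for interior spectral functions [12, §1.8].

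Cut an ellipse with major axis $2$ and eccentricity $\mathsf e\in(0,1)$ along that axis, and let $x_0$ be a focus. Every ray returns to $x_0$ after time $4$. If $\alpha\in(0,\pi)$ is its angle with the direction of the other focus, each return multiplies $\tan(\alpha/2)$ by $((1+\mathsf e)/(1-\mathsf e))^2$. No ray from $x_0$ is periodic.

By odd reflection,
$$J(t)=\sum_n e^{-itk_n}u_n(x_0)^2$$
is twice $\partial_{x_2}\partial_{y_2}$ of the half-wave kernel of the full ellipse at $x=y=x_0$. All rays from a focus are transversal. Near $(4,x_0,x_0)$ this kernel is therefore an elliptic Fourier integral operator of order zero associated with the billiard flow [13].

At time $4$ the flow maps the fibre over $x_0$ diffeomorphically onto itself, $\xi\mapsto\xi^*$, and $\xi_2\xi_2^*>0$ for $\xi_2\ne0$. Using a generating function as phase, we get near $t=4$, modulo a smooth function,
$$J(t)=\int_{\mathbb R^2}e^{-i(t-4)|\xi|}\bigl(\xi_2\xi_2^*A_0(t,\xi)+\text{lower order}\bigr)\,d\xi .$$
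The principal amplitude $A_0(4,\cdot)$ does not vanish. Its argument is constant, because the Maslov factor is constant on the connected circle of directions. For a cutoff $\chi$ equal to one near $t=4$ and of small support, it follows that
$$\int\chi(t)e^{ikt}J(t)\,dt=c\,e^{4ik}k^3+O(k^2),\qquad c\neq0 .$$
If (2) held, $\widetilde N$ would be a polynomial plus $o(k^3)$, and this integral would be $o(k^3)$. So (2) fails at $x_0$.

**Hölder boundaries.** The ball condition in Theorem 1 cannot be replaced by $C^{1,\alpha}$ regularity for any $0<\alpha<1$. Take a $C^{1,\alpha}$ domain given near $0$ by $x_d>|x'|^{1+\alpha}$. For every $\Lambda$ it lies in a domain given near $0$ by $x_d>\Lambda|x'|^2$.

The function $q(t)$ is the limit of $s^{-2}$ times the heat kernel at $(se_d,se_d)$, so it increases with the domain. Lemma 2 then gives
$$t^{(d+1)/2}\bigl(q(t)-K_t(0)\bigr)\to-\infty .$$
This excludes a remainder $O(k^{d+1})$ for $\widetilde N$.

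## 5 Summary

The sharp Weyl law for boundary functions at a point needs only two tangent balls at that point. A second order expansion at the same point determines the next term, which is the mean curvature term predicted in [1] and [2]. Dynamics enters only for spectral windows of bounded width. There the relevant condition concerns loops, and it cannot be replaced by one on periodic orbits.

The results are for the Euclidean Dirichlet problem, so they do not include the Riemannian and Neumann statements of [5]. Theorem 2(b) still requires the boundary to be smooth where almost every ray meets it. Theorems 1 and 2(a) require nothing of this kind.

## Appendix A. Estimates near the boundary point

We prove Lemma 1. Let $p(x)$ be the distance from $x$ to the complement of $\Omega_+$. Then $p\le r$, $p\le2\epsilon r^2$ on $S$, and $\Delta p\le d-1$.

For $0<\tau\le1$, the function $f=1-e^{-dp/\sqrt\tau}$ satisfies $(-\Delta+\tau^{-1})f\ge\tau^{-1}$. The maximum principle gives $(\tau L+1)^{-1}1\le f$. Since $e^{-sL}1$ decreases in $s$, we also have $e^{-\tau L}1\le2(\tau L+1)^{-1}1$. Therefore
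$$(L+1)^{-1}1\le Cp,\qquad e^{-\tau L}1\le Cp/\sqrt\tau .\tag{A1}$$

**Part (i).** Comparison with the free heat kernel gives $\|\psi_n\|_\infty\le C(1+\lambda_n)^{d/4}$. By (A1),
$$|\psi_n|\le C(1+\lambda_n)^{d/4+1}p .$$
In $B$, write $\psi_n$ as the Green potential of $\lambda_n\psi_n$ plus the Poisson integral of $\psi_n|_S$. The potential belongs to $C^1(\overline B)$ and vanishes on $S$.

The Poisson kernel is a constant times $\phi(x)|x-\xi|^{-d}$. For $x=t\omega$ with $\omega_d>0$ and $t$ small, we have $|x-\xi|\ge c_\omega|\xi|$ for all $\xi\in S$. Since $\psi_n(\xi)=O(|\xi|^2)$ on $S$, dominated convergence shows that $\partial\psi_n$ exists and that
$$\psi_n(t\omega)/t\to\omega_d\,\partial\psi_n .\tag{A2}$$
The polynomial bound follows from the bound on $\psi_n$.

**Part (ii).** By duality it suffices to prove
$$\int_S(\epsilon r^2)^{-j}|f|^2\,dS\le C\|(L+1)^{j/2}f\|^2,\qquad j=1,2 .$$
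Where $\epsilon r^2\ge1$, this is the usual trace inequality. On the rest of $S$, both $S$ and $\partial\Omega_+$ are graphs over $x'$ of small slope, at vertical distance at most $3\epsilon r^2$.

For $j=1$, integrate $\partial_df$ upwards from $\partial\Omega_+$, where $f$ vanishes, and apply the Cauchy–Schwarz inequality.

For $j=2$, let $L_+$ be the Dirichlet operator on $\Omega_+$. Domain monotonicity gives
$$|f|\le f_*:=(L_++1)^{-1}|(L+1)f| .$$
Elliptic regularity outside a ball of radius at least one gives $\|f_*\|_{H^2(\Omega_+)}\le C\|(L+1)f\|$, uniformly in the radius. On each vertical half-line starting at $\partial\Omega_+$, the value at the point of $S$ satisfies
$$f_*^2\le C(\epsilon r^2)^2\sup|\partial_df_*|^2\le C(\epsilon r^2)^2\int\bigl(|\partial_df_*|^2+|\partial_d^2f_*|^2\bigr)\,dx_d .$$
Integration over $x'$ finishes the proof.

**Part (iii).** Put $V_s=\phi_+K_s$. By (4),
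$$(\partial_s-\Delta)V_s=-\mathcal E_s,\qquad \mathcal E_s=K_s\,dS+\epsilon\,(r^2/s-2d)K_s1_B .$$
Let $U_\tau=e^{-\tau L}F$ with $F\in L^2(\Omega)$. Green's formula in $B$ gives $\frac{d}{ds}(V_s,U_{1-s})=-(\mathcal E_s,U_{1-s})$.

As $s\to0$, we have $(V_s,U_{1-s})\to\partial U_1$. This follows by substituting $x=\sqrt s\,y$ and using (A2), the bound on $\psi_n$, and $\int_{y_d>0}y_d^2K_1\,dy=1$. Hence
$$\partial U_1=(V_1,U_0)+\int_0^1(\mathcal E_s,U_{1-s})\,ds.\tag{A3}$$

Here $\partial U_1=(v,F)$, and $\|V_1-v_0\|\le C\epsilon$. So it suffices to bound the integral by $C\epsilon$ when $\|F\|=1$.

For $s\le1/2$, (A1) and $\|e^{-L/4}F\|_\infty\le C$ give $|U_{1-s}|\le Cp$. The integrand is then $O(\epsilon s^{-1/2})$.

For $s\ge1/2$, part (ii) shows that $(L+1)^{-1}\mathcal E_s$ and its $s$-derivative have norm $O(\epsilon)$. Write
$$(\mathcal E_s,U_{1-s})=\Bigl((L+1)^{-1}\mathcal E_s,\ U_{1-s}+\tfrac d{ds}U_{1-s}\Bigr)$$
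and integrate by parts in $s$. This contribution is also $O(\epsilon)$. ∎

## Appendix B. The computation of the curvature term

We prove Lemma 2. The computation is a version, for rough boundaries, of the Hadamard variation used by Ozawa. In the dilated set, $\|v\|^2=k^{-d-2}q(2/k^2)$. Put
$$Z_\tau=x_dK_{1+\tau},\qquad F=Z_0|_\Omega,\qquad U_\tau=e^{-\tau L}F,\qquad Y=Z-U .$$
The functions $F$ and $v_0$ differ only where $|x_d|\le\epsilon r^2$. So $\|v-F\|=O(\epsilon)$ and $\|F\|^2=K_2(0)+O(\epsilon^2)$. Since $\partial Z_1=K_2(0)$,
$$\|v\|^2=2(v,F)-\|F\|^2+O(\epsilon^2)=K_2(0)-2\,\partial Y_1+O(\epsilon^2).\tag{B1}$$
The derivation of (A3) also applies to $Z$, and $Y_0=0$ in $B$. Therefore
$$\partial Y_1=\int_0^1(\mathcal E_s,Y_{1-s})\,ds .$$

Let $X$ be the Brownian motion generated by $\Delta$, and let $T$ be its exit time from $\Omega$. Dynkin's formula gives
$$Y_\tau(x)=\mathbb E_x\bigl[Z_{\tau-T}(X_T);\,T\le\tau\bigr].$$
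On $\partial\Omega$ the function $Z_\tau/\epsilon$ is uniformly bounded. By the definition of $Q$, it also equals $Q(x')K_{1+\tau}(x')+o(1)$ there, locally uniformly.

For $x$ in a bounded part of $S$, (A1) gives $\mathbb P_x(T>s)\le C\epsilon r^2s^{-1/2}$. Thus $T\to0$ and $X_T-x\to0$ in probability as $\epsilon\to0$. For fixed $\tau\in(0,1]$ we conclude that
$$Y_\tau/\epsilon\to Q\,K_{1+\tau}\qquad\text{locally uniformly on }S .$$

Dynkin's formula and (A1) also give
$$|Y_\tau|\le C\epsilon r^2\tau^{-1/2}\ \text{ on }S,\qquad |Y_\tau|\le C\min(\epsilon,r\tau^{-1/2})\le C(\epsilon r)^{1/2}\tau^{-1/4}\ \text{ in }B .$$
By the second bound, the volume part of $\mathcal E_s$ contributes $O(\epsilon^{3/2})$. By the first, the surface part divided by $\epsilon$ is dominated by $C(s(1-s))^{-1/2}$. Hence
$$\frac2\epsilon\,\partial Y_1\to2\int_0^1\!\!\int_{\mathbb R^{d-1}}Q\,K_sK_{2-s}\,dx'\,ds=\int_0^2\!\!\int_{\mathbb R^{d-1}}Q\,K_sK_{2-s}\,dx'\,ds .$$
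The kernels are radial, so $Q$ may be replaced by its spherical mean $H|x'|^2/2$. Evaluating the Gaussian integral gives
$$(d-1)H(8\pi)^{-(d+1)/2}\int_0^2\frac{ds}{\sqrt{s(2-s)}}=\pi(d-1)H(8\pi)^{-(d+1)/2}.$$
Inserting this in (B1) proves Lemma 2 with $t=2/k^2$. ∎

## Appendix C. Estimating the returning wave

We prove Lemma 3, using two facts about a $C^\infty$ boundary ([10]; [14, §§24.3, 24.5]). Both are local.

- A uniform limit of rays is a ray. Consequently $\mathcal B_T$ is closed in the open hemisphere.
- The boundary wave front set of a solution of the Dirichlet wave equation is a union of maximally extended generalized bicharacteristics. We use this over $\overline\Omega\setminus\Sigma$.

For $z=1+i\tau/k$, the error term in (8) tends to zero. Return to the undilated set, where $B=\{x_d>r^2\}$ has diameter one. By (6), (7) and dominated convergence,
$$k^{(d+1)/2}\mathcal R_0(kx)=f_k(x)+o(1)\quad\text{in }L^2,\qquad f_k=a\,e^{ikr},$$
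where $a$ is a constant times $r^{(1-d)/2}e^{-\tau r/2}1_B$. Put $\varkappa=k\sqrt z=k+i\tau/2+O(1/k)$. Using
$$(L-\varkappa^2)^{-1}=\frac i\varkappa\int_0^\infty e^{i\varkappa t}\cos(t\sqrt L)\,dt,$$
we obtain
$$M-M_0=i\int_0^\infty\chi(t)e^{ikt}\bigl(f_k,\cos(t\sqrt L)f_k\bigr)\,dt+o(1),\qquad \chi(t)=e^{-\tau t/2}.\tag{C1}$$

The integral depends continuously on $\chi\in L^1$ and $a\in L^2$, uniformly in $k$. We may therefore assume that $\chi\in C_c^\infty((0,T))$. Since $\mathcal B_{T+2}$ is closed and has measure zero, we may also assume that $a\in C_c^\infty(B)$ and that $x/r\notin\mathcal B_{T+2}$ on $\operatorname{supp}a$.

Let $\mathcal X$ be the Fréchet space of $f\in L^2$ that are supported in $\operatorname{supp}a$ and have wave front set in $\{(x,sx):s>0\}$. Its seminorms are $\|f\|$ and $\|Pf\|_{H^j}$, for pseudodifferential operators $P$ microsupported off that cone. The family $f_k$ is bounded in $\mathcal X$, by non-stationary phase.

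For $f\in\mathcal X$ put $U=\cos(t\sqrt L)f$. We claim that $\operatorname{WF}(U)$ contains no point
$$(t,x;\,-s,\,-sx/r),\qquad t\in\operatorname{supp}\chi,\quad x\in\operatorname{supp}a,\quad s>0 .$$

Such a point describes a wave moving straight towards $x_0$. Followed backwards in time, its bicharacteristic continues the ray that leaves $x_0$ in direction $x/r$. This ray avoids $\Sigma$ up to length $T+2$, so the bicharacteristic stays in the wave front set down to time zero. There it lies over $\operatorname{WF}(f)$.

The time frequency is conserved. So at time zero the wave is moving straight away from $x_0$, inside $B$. The backward ray therefore reaches $x_0$ after total length at most $T+2$. This contradicts $x/r\notin\mathcal B_{T+2}$ and proves the claim.

By the claim and non-stationary phase, the continuous functionals
$$f\mapsto k\int\chi(t)e^{ikt}\bigl(f_k,\cos(t\sqrt L)f\bigr)\,dt$$
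are bounded in $k$ for each $f\in\mathcal X$. By the Banach–Steinhaus theorem they are uniformly bounded on bounded subsets of $\mathcal X$. Taking $f=f_k$ shows that the integral in (C1) is $O(1/k)$ for the smooth approximations. For the original $\chi$ and $a$ it therefore tends to zero. ∎
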